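\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Condensed groups from free groups on cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osin embedded the space of subgroups of a finitely generated group $G$ into the
space of marked groups so that conjugate subgroups go to isomorphic groups and,
when $G$ is finitely presented, finitely generated subgroups go to finitely
presented groups. We give a short proof of this theorem that uses nothing beyond
the definitions of a free group and a semidirect product. Applying the
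construction twice, we obtain a condensed group with four generators and three
relations.
\end{abstract}

\section{Introduction}

A marked group is a group together with a finite generating tuple. Marked groups
form a topological space $\G$, in which two points are close when their tuples
satisfy the same short relations; precise definitions are given in
Section~\ref{sec:spaces}. One group usually has many markings, and we write
$[G]\subseteq\G$ for the set of all markings of $G$.

\begin{defn}[Osin \cite{Osi21a}]
A finitely generated group $G$ is called \emph{condensed} if no point of $[G]$
is isolated in $[G]$.
\end{defn}

Such groups obstruct smoothness of the isomorphism relation on $\G$, and they
give rise to uncountable families of elementarily equivalent finitely generated
groups \cite{Osi21a}. Examples can be found in \cite{Osi21a,Osi21b} and, among
center-by-metabelian groups, in the recent paper \cite{KMO}. The first finitely
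presented example is due to Osin \cite{Osi23}. He derived it from the following
theorem, in which $\Sub(G)$ stands for the space of subgroups of $G$.

\begin{thm}[{Osin \cite[Theorem 1.2]{Osi23}}]\label{main}
Every finitely generated group $G$ admits a continuous injection
$f\colon\Sub(G)\to\G$ with the following properties.
\begin{enumerate}
\item[(a)] If $H$ and $K$ are conjugate in $G$, then $f(H)$ and $f(K)$ are
isomorphic as groups.
\item[(b)] The group $f(H)$ is finitely presented whenever $G$ is finitely
presented and $H$ is finitely generated.
\end{enumerate}
\end{thm}

The purpose of this note is to simplify the proof. In \cite{Osi23}, the only
proof known to us, $f(H)$ is defined by a presentation: it is the HNN-extension
of $G$ whose stable letter centralizes $H$. Injectivity then rests on Britton's
lemma, and continuity on Britton's lemma together with the analysis of a
shortest word distinguishing two such extensions.

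We define $f(H)$ instead as $F(G/H)\rtimes G$, where $F(G/H)$ is the free group
on the set of cosets. Now $H$ is recovered as the stabilizer of a basis element,
and (a) holds because conjugate subgroups have isomorphic coset spaces.
Continuity is the observation that a product of basis elements and their
inverses remains trivial, or non-trivial, when the letters are renamed. No
theorem on HNN-extensions is needed, and no word has to be shortened. The only
cost is that the presentation required for (b) must be checked, which takes a
few lines.

That presentation shows that our map is the same as Osin's. The description of
this HNN-extension as a semidirect product is standard, and we claim only its
use here. The group is the free analogue of a permutational wreath product;
presentations of the latter were studied by Cornulier \cite{Cor}, and a related
argument about limits of ordinary wreath products appears in the work of
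Bartholdi and Erschler \cite[Section 2]{BE}.

The same description also simplifies the passage from the theorem to examples.

\begin{cor}\label{cor}
Let $B$ be a finitely presented group, and let $S\subseteq B$ be a finite set
such that $H=\langle S\rangle$ is a proper subgroup of one of its conjugates.
Then the finitely presented group
\begin{equation}\label{twice}
\langle B,t,u\mid [h,t]=[h,u]=1\ \ (h\in S)\rangle
\end{equation}
is condensed. In particular, so is
$$
D=\langle a,s,t,u\mid s^{-1}as=a^2,\ [a,t]=1,\ [a,u]=1\rangle .
$$
\end{cor}

For comparison, the example in \cite[Corollary 1.3]{Osi23} has six generators
and nine relations, and it relies on Baumslag's finitely presented metabelian
group containing the lamplighter group. Our proofs of Theorem~\ref{main} and
Corollary~\ref{cor} are self-contained.

\section{The spaces of subgroups and of marked groups}\label{sec:spaces}

For a set $X$, we give the set $2^X$ of its subsets the product topology. The
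space $\Sub(G)$ is a subspace of $2^G$. Thus a basic neighborhood of $H$
consists of the subgroups $K$ with $K\cap\mathcal F=H\cap\mathcal F$, for a
given finite set $\mathcal F\subseteq G$.

Let $F_n$ be the free group on $x_1,\ldots,x_n$. If $A$ is an $n$-tuple of
elements of a group and $w\in F_n$, we write $w(A)$ for the value of $w$ at $A$.
We call $w$ a \emph{relation} of $A$ if $w(A)=1$.

\begin{defn}[Grigorchuk \cite{Gri}]
The space $\G_n$ consists of the pairs $(G,A)$, where $A$ is a generating
$n$-tuple of a group $G$. Two pairs are identified if their tuples have the same
relations or, equivalently, if some isomorphism of the groups takes one tuple to
the other. Assigning to each pair its set of relations makes $\G_n$ a subspace
of $2^{F_n}$.
\end{defn}

In particular, a map to $\G_n$ is continuous exactly when, for each $w\in F_n$,
the truth value of ``$w$ is a relation'' is locally constant. Appending $1$ to
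every tuple identifies $\G_n$ with a closed and open subspace of $\G_{n+1}$, and
$\G$ is the topological union of the spaces $\G_n$.

\section{Proof of Theorem \ref{main}}

Given $H\le G$, let $F(G/H)$ be the free group with one basis element $t_{gH}$
for each left coset $gH$. The group $G$ permutes this basis by left
multiplication, so we can form
$$
E(G,H)=F(G/H)\rtimes G .
$$
Each element of this group is uniquely a product $vg$ with $v\in F(G/H)$ and
$g\in G$. Writing $t=t_H$, we have
\begin{equation}\label{conj}
gtg^{-1}=t_{gH}\qquad\text{for all } g\in G .
\end{equation}
Hence $G$ and $t$ generate $E(G,H)$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a generating $n$-tuple $A$ of $G$ and put
$$
f(H)=\big(E(G,H),(A,t)\big)\in\G_{n+1}.
$$

\emph{Injectivity.} By (\ref{conj}), an element of $G$ commutes with $t$ if and
only if it lies in $H$. So the relations of $(A,t)$ determine $H$.

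\emph{Continuity.} Fix $w\in F_{n+1}$ and write it as
$$
w=(w_1x_{n+1}^{\e_1}w_1^{-1})\cdots(w_kx_{n+1}^{\e_k}w_k^{-1})\,w_0,
\qquad w_i\in F_n,\quad \e_i=\pm1 .
$$
The elements $g_i=w_i(A)\in G$ do not depend on $H$, and (\ref{conj}) gives
$$
w(A,t)=t_{g_1H}^{\e_1}\cdots t_{g_kH}^{\e_k}\,g_0\qquad\text{in } E(G,H).
$$
Thus $w$ is a relation if and only if $g_0=1$ and
$t_{g_1H}^{\e_1}\cdots t_{g_kH}^{\e_k}$ is trivial in the free group. The last
condition depends only on which of the letters $t_{g_1H},\ldots,t_{g_kH}$ are
equal, that is, on which of the finitely many elements $g_i^{-1}g_j$ lie in $H$.
It is therefore locally constant in $H$.

\emph{Property} (a). If $K=cHc^{-1}$, then $gH\mapsto gHc^{-1}=gc^{-1}K$ is an
isomorphism of $G$-sets $G/H\to G/K$. Hence $E(G,H)\cong E(G,K)$.

\emph{Property} (b). It suffices to show that, for any generating set $S$ of
$H$, the group $E(G,H)$ is isomorphic to
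\begin{equation}\label{pres}
P=\langle G,\tau\mid [h,\tau]=1\ \ (h\in S)\rangle .
\end{equation}
By (\ref{conj}), there is a homomorphism $P\to E(G,H)$ given by $g\mapsto g$ for
$g\in G$ and $\tau\mapsto t$. Conversely, $\tau$ commutes with $H$ in $P$, so
$g\tau g^{-1}$ depends only on $gH$. The rule $t_{gH}\mapsto g\tau g^{-1}$ thus
defines a homomorphism $F(G/H)\to P$. It is equivariant for conjugation by $G$,
so together with $g\mapsto g$ it defines a homomorphism $E(G,H)\to P$. The two
homomorphisms are mutually inverse, since they are so on generators.
\end{proof}

\section{Finitely presented condensed groups}

To apply Theorem~\ref{main}, we need a subgroup that is a limit of its other
conjugates. The groups $E(B,H)$ themselves supply such subgroups. In the next
lemma, the subgroups $K_i$ play the role of the peripheral vertex groups in the
star of groups from \cite[Proposition 4.3]{Osi23}.

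\begin{lem}\label{limit}
Suppose that $H\lneqq K\le B$. Then the subgroups $K_i=t^iKt^{-i}$, $i\ge1$, of
$E(B,H)$ are different from $H$ and converge to $H$.
\end{lem}

\begin{proof}
Since $t$ centralizes $H$, each $K_i$ properly contains $H$. By (\ref{conj}),
the elements of $K_i\setminus H$ have the form
$$
t^ikt^{-i}=t_H^{\,i}\,t_{kH}^{-i}\,k,\qquad k\in K\setminus H .
$$
As $kH\ne H$, the component of such an element in $F(B/H)$ is a reduced word of
length $2i$. So every element outside $H$ belongs to at most one $K_i$, and
$K_i\to H$.
\end{proof}

We also use the fact that being condensed can be tested at a single marking.
This is \cite[Corollary 6.1]{Osi21a}; we include the usual change-of-generators
argument (cf.\ \cite[Section 2]{BE}).

\begin{lem}\label{marking}
Suppose that $(E_i,A_i)\to(E,A)$ in $\G_n$, where $E_i\cong E$ and
$(E_i,A_i)\ne(E,A)$ for all $i$. Then $E$ is condensed.
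\end{lem}

\begin{proof}
Let $C$ be any finite generating tuple of $E$. Choose tuples of words $p$ and
$q$ with $C=p(A)$ and $A=q(C)$, and put $C_i=p(A_i)$. The equality $q(p(A))=A$
amounts to finitely many relations of $A$, so $q(C_i)=A_i$ for all large $i$.
For these $i$, the tuple $C_i$ generates $E_i$. Moreover, $(E_i,C_i)\ne(E,C)$,
because an isomorphism taking $C_i$ to $C$ would take $A_i$ to $A$. Finally,
$w(C_i)=w(p(A_i))$ for every word $w$, whence $(E_i,C_i)\to(E,C)$. Thus $(E,C)$
is not isolated in $[E]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $K$ be a conjugate of $H$ in $B$ with $H\lneqq K$, and let $G=E(B,H)$. The
subgroups $K_i$ of Lemma~\ref{limit} are conjugate to $H$ in $G$, differ from
$H$, and converge to $H$. By Theorem~\ref{main} applied to $G$, the marked
groups $f(K_i)$ are isomorphic to $E(G,H)$, differ from $f(H)$, and converge to
$f(H)$. So $E(G,H)$ is condensed by Lemma~\ref{marking}. Using (\ref{pres})
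twice, we see that it has the presentation (\ref{twice}).

To obtain $D$, take $B=\langle a,s\mid s^{-1}as=a^2\rangle$ and $S=\{a\}$. The
element $a$ has infinite order, since the maps $a\colon r\mapsto r+1$ and
$s\colon r\mapsto r/2$ of the real line satisfy the defining relation. Hence
$s^{-1}Hs=\langle a^2\rangle\lneqq H$, that is, $H\lneqq sHs^{-1}$.
\end{proof}

\begin{rem}
In the generators $a$, $s_1=s$, $s_2=ts$, $s_3=us$, the presentation of $D$
becomes
$$
\langle a,s_1,s_2,s_3\mid s_1^{-1}as_1=s_2^{-1}as_2=s_3^{-1}as_3=a^2\rangle .
$$
With two letters $s_i$ in place of three, this is Higman's original example of a
finitely presented non-Hopfian group \cite{Hig}.
\end{rem}

\end{document}
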